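\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\allowdisplaybreaks[4]

\let\phi=\varphi
\let\kappa=\varkappa
\let\epsilon=\varepsilon
\newcommand*{\E}{\mathscr{E}}
\newcommand*{\F}{\mathscr{F}}
\newcommand*{\Pol}{\mathscr{P}}
\newcommand*{\Ev}{\mathbf{E}}
\newcommand*{\g}{\mathfrak{g}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\title[Gas flow in a nozzle: all orders]{Gas flow in a one-dimensional nozzle:
  conservation laws and symmetries of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We study adiabatic flow in a nozzle of arbitrary cross-section, for an
  arbitrary non-barotropic gas with positive sound speed. Every symmetry, of
  whatever order, is shown to be a point symmetry, and every conservation law
  to be the sum of a law of order zero and an advected entropy integral. The
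  only exceptions are two explicit families of gases in a straight tube, for
  which both statements fail. Complete lists are derived for the van der Waals
  gas.
\end{abstract}

\subjclass[2020]{76N15, 37K06, 35B06}
\keywords{Nozzle flow, higher symmetries, conservation laws, van der Waals gas}
\maketitle

\section*{Introduction}

Symmetries and conservation laws of a differential equation are found from
linear determining equations on its infinite prolongation
(see~\cite{Book,Ovs}). Usually these equations are solved under a bound on the
jet order, and the answer says nothing about what lies above the bound.

This is the present situation for nozzle flow. Krasil'shchik and
Lychagin~\cite{KL} considered the van der Waals gas, introduced two potentials,
and computed the point symmetries and the conservation laws with generating
functions of order at most two. For radial flow of a general gas, Anco, Seifi
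and Dar~\cite{ASD} found the laws of order zero, a class of first-order laws and
an infinite hierarchy of advected integrals, leaving completeness at higher
orders open. The point symmetries of radial flow were classified in~\cite{ASW};
see also~\cite{DKM}. First-order laws in a straight tube were studied
in~\cite{Ver86,AA}. Isentropic flow in a straight tube does have higher
symmetries~\cite{Ver84,Sheftel}, so their absence in a nozzle needs proof.

Here we remove the bound on the order, for an arbitrary cross-section and an
arbitrary non-barotropic gas with positive sound speed, and we determine exactly
when new higher-order objects exist (Theorem~\ref{th:main}). In particular, for
such gases the lists of~\cite{ASD,ASW} are complete in all orders.

The proof combines several known ideas. Differentiation of the determining
equations along a characteristic is standard in the theory of Darboux
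integrability~\cite{ZS}; for gas dynamics see~\cite{KZ}. We use the symbolic
notation of~\cite{GD} and the principle that a resonance obstructs conservation
laws~\cite{ZaSch}. Our resonance is the interaction of two sound waves with an
entropy wave~\cite{MR}, or with the profile of the nozzle. The main step,
Lemma~\ref{lem:key}, makes this obstruction apply to arbitrary smooth functions
on the jet space.

Section~\ref{sec:model} presents the model and the main theorem.
Section~\ref{sec:prel} contains the notation and two lemmas that bound the
order. Conservation laws are treated in Section~\ref{sec:cl} and symmetries in
Section~\ref{sec:sym}; each of these ends with the complete list for the van der
Waals gas. Section~\ref{sec:ex} gives examples, among them those showing that
the theorem is sharp.

\section{The model}\label{sec:model}

Let $A(x)>0$ be the area of the cross-section, and let $\rho$, $u$, $p$, $s$ be
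the density, velocity, pressure and entropy. We consider the system
\begin{equation}\label{eq:model}
  \begin{gathered}
    (A\rho)_t+(A\rho u)_x=0,\qquad (A\rho u)_t+(A\rho u^2)_x+Bp_x=0,\\
    s_t+us_x=0,\qquad B=A^{\epsilon},\quad \epsilon\in\{0,1\}.
  \end{gathered}
\end{equation}
For $\epsilon=0$ these are the balance laws of~\cite{KL}. For $\epsilon=1$ they
are the usual quasi-one-dimensional equations, which include radial flow in
dimension~$d$ as the case $A=x^{d-1}$. If $A$ is constant, we rescale so that
$A=1$, and the two models coincide.

The equation of state gives the specific volume $v=\rho^{-1}$ as a function
$v(p,s)$. We assume that
\[
  v_p<0,\qquad v_s\neq0.
\]
The internal energy $e(p,s)$ satisfies $e_p=-pv_p$. We work in a region where
each of $A'$, $v_{ps}$, $v_{pp}$ vanishes either identically or nowhere. This is
the case near every point of an open dense set.

For the van der Waals gas with $n>0$ degrees of freedom and constants
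$a,b\geq0$, a reparametrization of the entropy gives
\begin{equation}\label{eq:vdw}
  p=\frac{s}{(v-b)^{\gamma}}-\frac{a}{v^2},\qquad
  e=\frac{ns}{2(v-b)^{\gamma-1}}-\frac av,\qquad \gamma=1+\frac2n,\quad s>0.
\end{equation}
If $b=0$ and $n=2$, then $a$ can be absorbed into $s$, and \emph{we count this
case as $a=0$}. Since $-p_v=\gamma(p+av^{-2})/(v-b)-2av^{-3}$ is not a function
of~$p$ alone, and $p_{vv}\not\equiv0$, this gas has $v_{ps}v_{pp}\ne0$ on an
open dense set of states. We consider it on this set.

As in~\cite{KL}, we admit potentials. The mass coordinate $m$ always exists, and
a second potential $\phi$ exists when $B=1$:
\[
  dm=A\rho\,(dx-u\,dt),\qquad d\phi=p\,dt-u\,dm.
\]
Let $\E$ be the infinite prolongation of~\eqref{eq:model} extended by~$m$, and
$\E^\phi$ its further extension by~$\phi$. The two are treated together; on $\E$
all terms with $\phi$ are to be omitted.\footnote{The potential $\psi$ in the
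  final system of~\cite{KL} is $-m$. In that system the term
  $\phi_x^2/\psi_x$ of the momentum flux appears as $\phi_x^2\psi_x$, and the
  symmetries listed there refer to this form. We work with the balance laws
  themselves, so our lists differ from those of~\cite{KL} already at low order.
  For example, they contain the Galilean boost and the energy of a straight
  tube.}

Put $s_j=((A\rho)^{-1}D_x)^js$. We call the system \emph{exceptional} if $A$ is
constant and either $v_{ps}\equiv0$ or $v_{pp}\equiv0$. The first condition
means $v=v_0(p)+f(s)$, and the second describes a gas of Chaplygin type.

\begin{theorem}\label{th:main}
  Suppose that system~\eqref{eq:model} is not exceptional. Then the following
  holds locally on $\E$ and on $\E^\phi$.
  \begin{enumerate}
  \item[(i)] Up to a trivial law, every conservation law is the sum of a law
    whose density and flux depend only on $t,x,m,\phi,u,p,s$ and a law
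    $H(m,s,s_1,\dots,s_k)\,dm$.
  \item[(ii)] Every symmetry is a point symmetry.
  \end{enumerate}
  Both statements also hold for system~\eqref{eq:model} itself, with the
  potentials omitted. If the system is exceptional, both statements are false.
\end{theorem}

\begin{corollary}
  Consider radial flow in dimension $d>1$ of a gas with $p_\rho>0$ and
  $p_s\neq0$. Its local conservation laws of all orders are spanned by the
  kinematic laws and the advected integrals of~\cite{ASD}. Its generalized
  symmetries are the point symmetries of~\cite{ASW}.
\end{corollary}

Indeed, $A'\neq0$ for radial flow, and the advected integrals of~\cite{ASD} are
the laws $H(s,\dots,s_k)\,dm$.

\section{Preliminary facts and notation}\label{sec:prel}

All functions are smooth, depend on finitely many coordinates, and are defined
on coordinate boxes.

\subsection{Coordinates}
Put $V=\int A\,dx$, $w=Au$, and
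\[
  K=-1/v_p,\quad N=AB,\quad c=\sqrt{KN},\quad Z=\sqrt{K/N},\quad
  g=A'u^2,\quad \zeta=uA'/A.
\]
These are regarded as functions of $V,w,p,s$. Note that $K=cZ$, $c=NZ$ and
$g_w=2\zeta$. With $D_V=A^{-1}D_x$, define
\[
  D=vD_V,\qquad L_0=D_t+wD_V,\qquad L_\pm=L_0\pm cD.
\]
The fields $L_0$ and $D$ commute; they are the total derivatives in the
Lagrangian coordinates $(t,m)$. System~\eqref{eq:model} becomes
\begin{equation}\label{eq:lagr}
  L_0p+KDw=0,\qquad L_0w+NDp=g,\qquad L_0s=0,
\end{equation}
and $L_0V=w$, $DV=v$, $L_0\phi=p$, $D\phi=-u$.

We write $w_j=D^jw$, and similarly for $p,s,u,v$. The functions
$t,m,V,\phi,w_j,p_j,s_j$ are internal coordinates. The \emph{acoustic order} of
a function is the greatest $j$ such that it depends on $w_j$ or $p_j$. Its
\emph{entropy order} is the greatest $j$ such that it depends on~$s_j$. If there
is no such $j$, the order is $-1$.

By~\eqref{eq:lagr}, each of $D$ and $L_0$ raises a nonnegative acoustic order by
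exactly one. On functions of acoustic order $-1$ we have
$L_0=\partial_t+w\partial_V+p\partial_\phi$. Hence
\begin{equation}\label{eq:ker}
  L_0f=0\iff f=f(m,s,s_1,\dots).
\end{equation}

Put $z=z_+=p_1+Zw_1$, $y=z_-=p_1-Zw_1$ and $L=L_+$. Then
\begin{equation}\label{eq:char}
  L_\pm p=\pm cz_\mp,\qquad L_\pm w=g-Nz_\mp,\qquad
  L_\pm p\pm ZL_\pm w=\pm Zg.
\end{equation}
The substitution $(c,Z)\mapsto(-c,-Z)$ exchanges $L_+$ with $L_-$ and $z$
with~$y$, so every statement about $L_+$ has a mirror image for~$L_-$. Applying
$D$ to the last equation in~\eqref{eq:char}, we obtain
\begin{equation}\label{eq:Lz}
  Lz=-z\,Dc+Ny\,DZ+w_1LZ+Z\,Dg.
\end{equation}

\subsection{Transport along a characteristic}
Until Section~\ref{sec:ex} the system is assumed not to be exceptional. Then one
of two cases occurs:
\begin{enumerate}
\item[(I)] $v_{ps}\neq0$, and we put $\theta=s$;
\item[(II)] $v_{ps}\equiv0$ and $A'\neq0$, and we put $\theta=V$.
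\end{enumerate}
In both cases $Z_\theta\neq0$.

For $j\geq1$ let $z_j=D^{j-1}z$, $y_j=D^{j-1}y$ and $\theta_j=D^j\theta$.
Together with $t,m,\phi,V,w,p,\theta$ these are again coordinates; in case~(II)
$\theta_1=v$ takes the place of~$s$. Let $\F_0$ be the algebra of functions of
$t,m,\phi,V,w,p,\theta$. It contains $c,Z,N,g$. Let $\F_k$ be the algebra of
functions that may also depend on $z_j,y_j,\theta_j$ with $j\leq k$. Let $\Pol$
be the algebra of polynomials in all $z_j,y_j,\theta_j$ over~$\F_0$, where these
variables have weight~$j$.

By~\eqref{eq:char}, the elements of $L\F_0$ have weight at most one and do not
contain~$z$. By~\eqref{eq:Lz} and the identity $Lz_{j+1}=DLz_j-z_{j+1}Dc$, the
function $Lz_j$ belongs to $\Pol\cap\F_j$ and has weight at most $j+1$.
Moreover,
\begin{equation}\label{eq:mu}
  \mu_j:=\frac{\partial(Lz_j)}{\partial z_j}=\nu-j\,Dc,\qquad
  \nu=\kappa(y-z)+\tfrac12L\ln Z+\zeta,\qquad \kappa=\tfrac12c_p.
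\end{equation}
Thus $Lz_j=\mu_jz_j+Q_j$ for $j\geq2$, where $Q_j$ does not contain~$z_j$. The
coefficient of $y\theta_1$ in~\eqref{eq:Lz} is
\[
  \Gamma=NZ_\theta-\frac{cZ_\theta}{2Z}=\tfrac12NZ_\theta\neq0.
\]
Finally, $Ly_j=2cy_{j+1}+L_-y_j$ and $L\theta_j=c\theta_{j+1}+D^jL_0\theta$,
where the last terms lie in $\Pol\cap\F_j$. So $L$ preserves $\Pol$ and raises
the weight by at most one.

Let $f\in\F_j$, $j\geq1$, and let $\mu\in\Pol$ have weight at most one. The
formulas above give three rules.
\begin{enumerate}
\item[(R1)] $Lf-\mu f-2cy_{j+1}f_{y_j}-c\theta_{j+1}f_{\theta_j}\in\F_j$.
\item[(R2)] If $f$ is independent of $y_j,\theta_j$, then
  $\partial_{z_j}Lf=(L+\mu_j)f_{z_j}$.
\item[(R3)] If $j=1$ and $f$ is independent of $y,\theta_1$, then $Lf-\mu f$ is
  a polynomial in $y,\theta_1$, and its coefficient of $y\theta_1$ is
  $\Gamma f_z$.
\end{enumerate}

\begin{lemma}\label{lem:key}
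  If $Lf=\mu f$, where $\mu\in\Pol$ has weight at most one, then $f\in\F_0$.
\end{lemma}

\begin{proof}
  Throughout, $\mu$ denotes any polynomial of weight at most one, and boxes are
  shrunk when necessary.

  \emph{Step 1. There is no $R\in\Pol$ of weight $d\geq1$ such that $LR-\mu R$
  has weight at most~$d$.}

  Let $\bar L$ be the part of $L$ that raises the weight by exactly one. Let
  $\bar\mu$ and $\bar Q_j$ be the components of weight $1$ and $j+1$. The top
  component of such an $R$ is a nonzero homogeneous solution of
  $\bar LR=\bar\mu R$ of positive weight. Among all such solutions, for all
  $\bar\mu$ and on all boxes, take $R\in\F_j$ with the least~$j$. Rules (R1) and
  (R3) hold for $\bar L$ as well. Hence $R$ is independent of $y_j,\theta_j$,
  and $j\geq2$.

  Write $R=R_0z_j^r+R_1z_j^{r-1}+\dots$ with $r\geq1$ and $R_i\in\F_{j-1}$. Then
  $\bar LR_0=(\bar\mu-r\bar\mu_j)R_0$, so $R_0\in\F_0$ by minimality. After
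  division by $R_0$ we have $R_0=1$ and $\bar\mu=r\bar\mu_j$. The coefficient of
  $z_j^{r-1}$ now gives
  \begin{equation}\label{eq:res}
    \bar Q_j+\bar LU=\bar\mu_jU,\qquad U=R_1/r.
  \end{equation}
  The polynomial $U\in\F_{j-1}$ is homogeneous of weight~$j$, so all its
  monomials have degree at least two.

  Compare the monomials $y_i\theta_l$ in~\eqref{eq:res}, encoding each as
  $k_1^ik_2^l$. The right-hand side has none. The recursion for $Lz_j$ shows
  that $\bar Q_j$ contributes $\Gamma k_1k_2(k_1+k_2)^{j-1}$. Modulo terms of
  higher degree, $\bar L$ annihilates $\F_0$ and $z_i$, and sends $y_i$ to
  $2cy_{i+1}$ and $\theta_l$ to $c\theta_{l+1}$. So, if $\tilde U$ encodes the
  corresponding part of~$U$, then
  \[
    \Gamma k_1k_2(k_1+k_2)^{j-1}+c\,(2k_1+k_2)\,\tilde U(k_1,k_2)=0.
  \]
  Setting $k_2=-2k_1$ gives $\Gamma=0$, a contradiction.

  We now prove the lemma for $f\in\F_k$ by induction on~$k$. For $k=1$ it
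  follows from (R1) and~(R3). Let $k\geq2$, and assume the lemma in $\F_{k-1}$.

  \emph{Step 2. If $U\in\F_j$, $j<k$, and $LU-\mu U\in\Pol$, then $U\in\Pol$.}

  Use induction on~$j$, the case $j=0$ being trivial. By (R1), $U_{y_j}$ and
  $U_{\theta_j}$ are polynomials. After subtracting a polynomial from~$U$ we may
  assume that they vanish. If $j=1$, then $U_z\in\Pol$ by~(R3), so $U\in\Pol$.

  Let $j\geq2$. By (R2), for large $r$ the function $U^{(r)}=\partial_{z_j}^rU$
  satisfies $LU^{(r)}=(\mu-r\mu_j)U^{(r)}$. Hence $U^{(r)}\in\F_0$, and $U$ is a
  polynomial in~$z_j$ over $\F_{j-1}$. If $U_dz_j^d$ is its leading term, then
  $LU_d-(\mu-d\mu_j)U_d\in\Pol$, so $U_d\in\Pol$. Subtract this term and repeat.

  \emph{Step 3.} Let $f\in\F_k$ and $Lf=\mu f$. By (R1), $f$ is independent of
  $y_k,\theta_k$. Suppose that $f_{z_k}\not\equiv0$, and pass to a box where
  $ff_{z_k}\neq0$. By (R2), the functions $h=f/f_{z_k}$ and $I=h_{z_k}$ satisfy
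  $Lh=\mu_kh$ and $LI=0$.

  We claim that there is $R=z_k+U$ with $U\in\F_{k-1}$ such that $LR-\mu_kR$ is
  a polynomial of weight at most one. On a smaller box one of three cases holds.
  \begin{itemize}
  \item $I_{z_k}\neq0$. Write a level set of $I$ as $z_k+U=0$. Since $LI=0$, the
    function $LR-\mu_kR=Q_k+LU-\mu_kU$ vanishes on this set. It does not
    contain~$z_k$, so it is zero.
  \item $I_{z_k}\equiv0$ and $I\neq0$. Take $R=h/I$; then $LR=\mu_kR$.
  \item $I\equiv0$. Then $h\in\F_{k-1}$, and so $h\in\F_0$. Take $R=h\ln|f|$;
    then $LR-\mu_kR=h\mu$.
  \end{itemize}
  In each case $LU-\mu_kU\in\Pol$, so $R\in\Pol$ by Step~2. This contradicts
  Step~1. Thus $f\in\F_{k-1}$, and therefore $f\in\F_0$.
\end{proof}

\subsection{A bound for the acoustic order}
Let $\nu_+=\nu$, and let $\nu_-$ be its mirror image. The next lemma will serve
for both conservation laws and symmetries.

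\begin{lemma}\label{lem:order}
  Suppose that
  \begin{equation}\label{eq:pair}
    L_\pm R_\pm=(\nu_\pm-\iota\zeta)R_\pm+\nu'_\pm R_\mp+\nu''_\pm S,
    \qquad \iota\in\{0,1\},
  \end{equation}
  where $\nu'_\pm,\nu''_\pm$ are affine in $z,y$ with coefficients of acoustic
  order at most zero. Let $k$ be the greatest of $1$ and the acoustic orders of
  $R_\pm$, and suppose that the acoustic order of $S$ is less than~$k$. Then
  $R_\pm=\alpha_\pm z_\pm+\beta_\pm$, where $\alpha_\pm,\beta_\pm$ have acoustic
  order at most zero.
\end{lemma}

\begin{proof}
  Use $z_j,y_j,s_j$ as the higher coordinates. Rule (R2) remains valid for
  functions of acoustic order at most $j$ that are independent of~$y_j$, because
  $Ls_i=cs_{i+1}$ and $\theta_i$ has acoustic order less than~$i$. The
  coefficient of $y_{k+1}$ in~\eqref{eq:pair} shows that $R_+$ is independent
  of~$y_k$. Likewise $R_-$ is independent of~$z_k$.

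  If $k\geq2$, put $f=\partial_{z_k}R_+$. If $k=1$, put $f=\partial_z^2R_+$.
  Differentiate~\eqref{eq:pair} accordingly. For $k=1$ the terms with
  $\partial_zR_+$ cancel, since $\partial_z\mu_1=2\partial_z\nu=-2\kappa$. We
  obtain $Lf=\mu f$, where
  \[
    \mu=k\,Dc-\iota\zeta\quad(k\geq2),\qquad
    \mu=2\,Dc-\nu-\iota\zeta\quad(k=1).
  \]
  It suffices to prove that $f=0$: together with its mirror image, this excludes
  $k\geq2$ and gives the stated form for $k=1$. Suppose that $f\neq0$ on some
  box. Then $\mu=L\ln|f|\in L\F_0$ by Lemma~\ref{lem:key}.

  If $v_{pp}\neq0$, this is impossible, since the coefficient of $z$ in~$\mu$ is
  $k\kappa$ or $3\kappa$, and $\kappa\neq0$.

  Let $v_{pp}\equiv0$. Then $c_p=0$ and $A'\neq0$. Modulo $L\F_0$ we have
  $\nu\equiv\zeta$ and $Dc=L\ln c-L_0\ln c\equiv-\frac12(1+\epsilon)\zeta$. So
  $\mu$ is congruent to a negative multiple of~$\zeta$, and $\zeta=Lh$ for some
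  $h\in\F_0$. The coefficients of $\theta_1$ and $y$ give $h_\theta=0$ and
  $Zh_p=h_w$. Since $Z_\theta\neq0$, we get $h_p=h_w=0$. There remains
  \[
    h_t+ch_m+(w+cv)h_V+(p-cu)h_\phi=uA'/A.
  \]
  Differentiation in $p$ gives $h_\phi=h_V/Z$. Using $Z_\theta\neq0$ once more,
  we get $h_V=h_\phi=0$. The coefficient of $u$ then gives $A'=0$, a
  contradiction.
\end{proof}

\section{Conservation laws}\label{sec:cl}

We write a conservation law as $T\,dm-F\,dt$, where $L_0T+DF=0$. Its Eulerian
density is $A\rho T$. It is trivial if $T=Df$ and $F=-L_0f$ for some~$f$.

\subsection{Proof of Theorem~\ref{th:main}(i)}
With $t,m$ as independent variables and $v=Ax_m$, both equations are
evolutionary:
\begin{align*}
  \E&:\quad x_t=u,\quad u_t=-Bp_m,\quad s_t=0;\\
  \E^\phi&:\quad x_t=-\phi_m,\quad \phi_t=p,\quad s_t=0.
\end{align*}
The variational derivatives $G_x$, $G_u$ or $G_\phi$, and $G_s$ of a conserved
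density satisfy the adjoint of the linearized system, and they vanish for a
trivial law~\cite{Book}. On $\E$ two of the adjoint equations are
\begin{equation}\label{eq:adj}
  L_0G_u+G_x=0,\qquad L_0G_x+AD\bigl(KD(BG_u)\bigr)=B'p_1G_u.
\end{equation}
On $\E^\phi$ they are $L_0G_\phi+DG_x=0$ and $L_0G_x+AD(KG_\phi)=0$.

On $\E$ put $S=BG_u$, $M_1=KDS$ and $M_2=-L_0S=BG_x-\epsilon\zeta S$. On
$\E^\phi$, where $\epsilon\zeta=0$, put $S=0$, $M_1=KG_\phi$ and $M_2=G_x$. In
both cases
\begin{align*}
  L_0M_1+KDM_2&=(L_0\ln K)M_1,\\
  L_0M_2+NDM_1&=2\epsilon\zeta M_2+(B'p_1+\epsilon\zeta^2-\epsilon L_0\zeta)S.
\end{align*}
Since $\frac12L_0\ln K=\kappa(y-z)$, the functions $R_\pm=M_1\pm ZM_2$
satisfy~\eqref{eq:pair} with $\iota=1-\epsilon$. The condition on $S$ holds on
$\E$ because $DS=M_1/K$. Let $G$ stand for $DG_u$ on $\E$ and for $G_\phi$ on
$\E^\phi$. By Lemma~\ref{lem:order}, $G_x$ and $G$ have acoustic order at most
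one.

We next lower the acoustic order of the density. Use the coordinates
$u_j,v_j,s_j$, and let $T$ have acoustic order $k\geq1$. Modulo terms of
acoustic order at most~$2k$,
\begin{align*}
  G_x&\equiv(-1)^{k+1}A\,(T_{v_kv_k}v_{2k+1}+T_{v_ku_k}u_{2k+1}),\\
  G&\equiv(-1)^{k}(T_{u_kv_k}v_{2k+1}+T_{u_ku_k}u_{2k+1}).
\end{align*}
Hence $T$ is affine in $u_k,v_k$. After subtracting $D\int T_{v_k}dv_{k-1}$ we
have $T=\beta u_k+\beta_0$, with $\beta,\beta_0$ of acoustic order less
than~$k$. Now $G_x\equiv(-1)^kA\beta_{v_{k-1}}u_{2k}$ modulo lower acoustic
order, so $\beta_{v_{k-1}}=0$. Subtracting $D\int\beta\,du_{k-1}$ lowers the
acoustic order of~$T$. Thus we may assume that $T$, and hence $F$, has acoustic
order at most zero.

It remains to lower the entropy order. The coefficients of $w_1,p_1$ in
$L_0T+DF=0$ give
\begin{equation}\label{eq:TF}
  F_w=KT_p,\qquad F_p=NT_w.
\end{equation}
Let $T$ have entropy order $l\geq1$. Then $F$ has entropy order less than~$l$,
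so $T_{s_l}$ is independent of $w,p$ by~\eqref{eq:TF}. Also $DF$ is affine
in~$s_l$, whence $L_0T_{s_ls_l}=0$. By~\eqref{eq:ker}, we can subtract a density
$H(m,s,\dots,s_l)$ and make $T$ affine in~$s_l$. Subtracting
$D\int T_{s_l}ds_{l-1}$ then lowers the entropy order and keeps the acoustic
order at most zero. We end with a density of entropy order at most zero and a
flux independent of the entropy.

None of these steps introduces a potential that was absent at the start. This
proves~(i), with or without potentials.\qed

\subsection{The van der Waals gas}

\begin{theorem}\label{th:cl}
  For the gas~\eqref{eq:vdw}, the conservation laws of $\E$ of all orders are
  spanned, modulo trivial ones, by the following pairs $(T,F)$:
  \begin{enumerate}
  \item[(a)] $(H(m,s,\dots,s_k),\,0)$, with arbitrary $k$ and $H$;
  \item[(b)] if $B=A$, the energy $(u^2/2+e,\ Apu)$;
  \item[(c)] if $B=1$, the laws $(u,\,p)$ and $(tu-x,\,tp)$;
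  \item[(d)] the two laws
    \[
      T=f\Bigl(\frac{u^2}2+e\Bigr)-\frac{f'ru}2+\frac{f''r^2}4,\quad
      F=Ap\Bigl(fu-\frac{f'r}2\Bigr),\quad f=t,\ t^2,
    \]
    if $a=b=0$ and $B=A=C|x-x_0|^{n-1}$, with $r=x-x_0$, or if $a=0$, $n=1$ and
    $A=1$, with $r=x-bm$.
  \end{enumerate}
  The laws \textup{(b)--(d)} are independent modulo \textup{(a)} and trivial
  laws. The same list is complete on $\E^\phi$, where $(u,p)$ becomes trivial.
\end{theorem}

The laws $\omega_H$ of~\cite{KL} are the case $k=0$ of~(a), and their $\omega_0$
corresponds to the second law in~(c).

\begin{proof}
  The pairs (a)--(c) are conserved by~\eqref{eq:lagr}. For (d) one finds
  $L_0T+DF=f'(e-\frac12pD(Ar))$. This vanishes because $e=\frac n2p(v-b)$ and
  $D(Ar)=n(v-b)$. Independence is seen from the variational derivatives~$G_u$.

  Conversely, by the preceding proof we may take $T$ and $F$ to be functions of
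  $t,m,x,\phi,u,p,s$ with $F_s=0$. Then $F_u=AKT_p$, $F_p=BT_u$ and
  \begin{equation}\label{eq:rest}
    T_t+uT_x+pT_\phi+F_m+\frac vAF_x-uF_\phi=\frac{A'}{A^2}\,uvF_u.
  \end{equation}
  The first two equations give $BF_{uu}=AKF_{pp}$. Since $K_s\neq0$, it follows
  that $F_{uu}=F_{pp}=0$. A trivial law removes the term of $F$ proportional to
  $u$ alone, and so
  \[
    F=\alpha up+B\beta p+F_0,\qquad
    T=\alpha\Bigl(\frac{u^2}{2B}+\frac eA\Bigr)+\beta u+T_0.
  \]
  Here $\alpha,\beta,F_0$ depend on $t,m,x,\phi$, and $T_0$ may also depend
  on~$s$.

  The coefficients of $u^3$, $u^2$ and $u$ in~\eqref{eq:rest} give
  \begin{gather*}
    (\alpha/B)_x=0,\qquad \alpha_\phi=0,\qquad \beta_x=-\alpha_t/(2B),\\
    (e+pv)(\alpha/A)_x+p\alpha_m+\beta_t+T_{0x}-F_{0\phi}=0.
  \end{gather*}
  The $p$-derivative of the last equation is $v(\alpha/A)_x+\alpha_m=0$. Hence
  \[
    \alpha=Af(t),\qquad \beta=-\tfrac12f'x+h(t,m,\phi),
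  \]
  and $f=0$ unless $B=A$.

  Put $c_1=(B\beta)_x/A$ and $c_2=B\beta_m+T_{0\phi}$. By~\eqref{eq:vdw}, the
  part of~\eqref{eq:rest} free of~$u$ reads
  \[
    \frac{s(bc_1+c_2)}{(v-b)^{\gamma}}+\frac{s(nf'/2+c_1)}{(v-b)^{\gamma-1}}
    -\frac{ac_2}{v^2}-\frac{a(f'+c_1)}v+\frac{F_{0x}}A\,v+T_{0t}+F_{0m}=0.
  \]
  Split it with respect to $v$ at fixed~$s$, starting with the first term.
  Recall that $\gamma>1$, and that $a=0$ if $b=0$ and $\gamma=2$. We obtain
  $F_{0x}=0$ and
  \begin{gather}
    (B\beta)_x=-\tfrac n2Af',\qquad af'=0,\label{eq:c1}\\
    T_{0x}=F_{0\phi}-\beta_t,\qquad T_{0t}=-F_{0m},\qquad
    T_{0\phi}=\tfrac n2bf'-B\beta_m.\label{eq:c2}
  \end{gather}

  On $\E$, equations~\eqref{eq:c2} give $\beta_{tt}=0$, hence $f'''=0$, and also
  $Bh_m=\frac n2bf'$. A law with $f=\beta=0$ is of type~(a) up to a trivial one.
  There are three cases.
  \begin{itemize}
  \item $B=1$ and $A'\neq0$. Then $f=0$ and $\beta=h_0+h_1t$, which is~(c).
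  \item $A=1$. Then $(n-1)f'=af'=0$ and $\beta=-\frac12f'(x-bm)+h_0+h_1t$, which
    gives (b)--(d).
  \item $B=A$ and $A'\neq0$. Then $h_m=bf'=0$ and
    $\beta A'/A=\frac12(1-n)f'$. Either $f'=\beta=0$, which is~(b), or $a=b=0$,
    $A=C|x-x_0|^{n-1}$ and $\beta=-\frac12f'(x-x_0)$, which gives (b) and~(d).
  \end{itemize}

  On $\E^\phi$, a trivial law with potential $\int h\,d\phi$ removes~$h$. Then
  \eqref{eq:c1} and~\eqref{eq:c2} restrict $f$ as above. After subtracting laws
  (b) and~(d) and a further trivial law, we have $f=\beta=0$.
  By~\eqref{eq:c2}, $F_{0\phi}$ is now constant. Modulo (a) and trivial laws,
  this leaves a multiple of $(x,\phi)$, which is equivalent to $-(tu-x,tp)$.
\end{proof}

\section{Symmetries}\label{sec:sym}

Let $\Ev$ be an evolutionary field in the variables $(t,x)$, with generating
function $(P,W,\Sigma)=(\Ev p,\Ev w,\Ev s)$. We require only that this function
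solve the linearization of~\eqref{eq:model}, and we allow it to depend on the
potentials. This covers the symmetries of~\eqref{eq:model}, of $\E$ and
of~$\E^\phi$ at once.

\subsection{Proof of Theorem~\ref{th:main}(ii)}
For any functions $\tau$ and $\hat V$, put $Y=\Ev+\tau D_t+\hat VD_V$ and write
$\hat f=Y(f)$. With $\lambda_0=w$ and $\lambda_\pm=w\pm cv$ we have
$L_i=D_t+\lambda_iD_V$, and
\[
  [Y,L_i]=E_iD_V-(L_i\tau)L_i,\qquad
  E_i=\hat\lambda_i-L_i\hat V+\lambda_iL_i\tau.
\]
Applying $Y$ to the last equation in~\eqref{eq:char} and to $L_0s=0$, we get
\begin{gather}
  L_\pm\hat p\pm Z(L_\pm\hat w-gL_\pm\tau-\hat g)\mp Nz_\mp\hat Z
  +E_\pm z_\pm/v=0,\label{eq:S1}\\
  L_0\hat s+E_0s_1/v=0.\label{eq:S2}
\end{gather}

First take $\tau=\hat V=0$ and put $R_\pm=P\pm ZW$. Then~\eqref{eq:S1} becomes
\[
  L_\pm R_\pm=\pm(L_\pm Z)W\pm Z\,\Ev g\pm Nz_\mp\Ev Z-z_\pm\Ev\lambda_\pm/v.
\]
Since $cv_p=-1/Z$, this is~\eqref{eq:pair} with $\iota=0$ and $S=\Sigma$. The
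condition on $S$ follows from~\eqref{eq:S2}, which reads $L_0\Sigma=-Ws_1/v$. By
Lemma~\ref{lem:order}, $R_\pm=\alpha_\pm z_\pm+\beta_\pm$, and $\Sigma$ has
acoustic order at most zero.

Now choose $Y=\Ev+\tau L_0+\chi_0D$, where $\chi_0\mp c\tau=-\alpha_\pm$. Then
$\tau,\hat V,\hat p,\hat w,\hat s$ all have acoustic order at most zero. The
images of such functions under $L_\pm$ do not contain~$z_\pm$, so
\eqref{eq:S1} forces $E_\pm=0$. The sum and the difference of these two
equations, and~\eqref{eq:S2}, give
\begin{align}
  L_0\hat V-wL_0\tau-\hat w&=c^2vD\tau,\label{eq:a}\\
  D\hat V-wD\tau-vL_0\tau&=\hat v+v\hat c/c,\label{eq:b}\\
  L_0\hat s&=c^2s_1D\tau.\label{eq:d}
\end{align}
With $X=c\partial_p-N\partial_w$, the coefficient of $y$ in the upper
equation~\eqref{eq:S1} is
\begin{equation}\label{eq:Z}
  N\hat Z=X\hat p+Z(X\hat w-gX\tau).
\end{equation}

Let $l\geq0$ be the least integer bounding the entropy orders of
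$\tau,\hat V,\hat p,\hat w$. We compare the coefficients of $s_{l+1}$.
Equation~\eqref{eq:a} gives $\tau_{s_l}=0$. By~\eqref{eq:Z}, $\hat Z$ has
entropy order at most~$l$, so~\eqref{eq:S1} gives
$\hat p_{s_l}=\hat w_{s_l}=0$. For $\hat V$ we use
$\hat Z=Z_p\hat p+Z_V\hat V+Z_s\hat s$.
\begin{itemize}
\item In case (I), $Z_s\neq0$. So $\hat s$ has entropy order at most~$l$, and
  \eqref{eq:b} gives $\hat V_{s_l}=0$.
\item In case (II), $c,N,Z,g$ are independent of $s$, and $Z_V\neq0$. So
  \eqref{eq:Z} itself gives $\hat V_{s_l}=0$.
\end{itemize}
Hence $l=0$, and $\tau,\hat V,\hat p,\hat w$ do not depend on the entropy at
all. Also $\hat s$ has entropy order at most zero. In case~(I) this was just
shown, and in case~(II) it follows from~\eqref{eq:b}, since
$\hat v=v_p\hat p+v_s\hat s$.

The coefficient of $s_1$ in~\eqref{eq:d} gives $D\tau=0$ and $L_0\hat s=0$. Thus
$\tau=\tau(t)$ and $\hat s=\hat s(m,s)$. By~\eqref{eq:a}, $\hat V$ is
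independent of $w,p$. So $Y$ is a point field with
\[
  \hat x=\xi(t,m,x,\phi)=\hat V/A,\qquad \hat u=L_0\xi-\tau'u.
\]
If $\Ev$ does not involve the potentials, neither do the coefficients of~$Y$.

It remains to find the action on the potentials. We have
$[Y,L_0]=-\tau'L_0$ and $[Y,D]=-\chi D$, where $\chi=(D\hat V-\hat v)/v$.
Applying $Y$ to $L_0v=Dw$ gives $L_0\chi=0$, so $\chi=\chi(m,s)$. Applying it to
$L_0u+BDp=0$ gives
\begin{equation}\label{eq:mom}
  L_0\hat u-\tau'L_0u+B(D\hat p-\chi p_1)+B'\xi p_1=0.
\end{equation}
The coefficients of $p_1$ and $u_1$ here are
\begin{equation}\label{eq:pp}
  \hat p_p=\xi_x-\epsilon\xi A'/A-2\tau'+\chi,\qquad B\hat p_u=AK\xi_\phi.
\end{equation}
Since $\hat p_s=0$, we obtain $\chi=\eta'(m)$ for some function $\eta$. The
equations $D\hat m=\chi$, $L_0\hat m=0$ for the $m$-component therefore have the
general solution $\hat m=\eta(m)+\mathrm{const}$. A $\phi$-component must
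satisfy
\begin{equation}\label{eq:phi}
  D\hat\phi=-\hat u-\eta'u,\qquad L_0\hat\phi=\hat p+\tau'p.
\end{equation}
If it exists, it depends only on $t,m,x,\phi$, by the first equation.\qed

\subsection{The van der Waals gas}
Let $\g$ be the Lie algebra of symmetries of $\E$ of all orders.

\begin{theorem}\label{th:sym}
  For the gas~\eqref{eq:vdw}, the algebra $\g$ is spanned by $\partial_t$,
  $\partial_m$ and the fields listed in \S\S\ref{ss:gen}--\ref{ss:const}. With
  $q\neq0$ and $q_*=(3-\gamma)/(\gamma-\epsilon)$, its dimension is as follows.
  \begin{center}\small
    \begin{tabular}{l|cccc}
      $A$ & $a=b=0$ & $a=0$, $b\neq0$ & $a\neq0$, $b=0$ & $ab\neq0$\\ \hline
      general & $4$ & $3$ & $3$ & $2$\\
      $C\exp(qx)$ & $5$ & $4$ & $4$ & $3$\\
      $C|x-x_0|^q$ & $5$ \textup{($6$ if $q=q_*$)} &
        $4$ \textup{($5$ if $q=-1$)} & $4$ & $3$\\
      constant & $7$ \textup{($8$ if $n=1$)} & $7$ \textup{($8$ if $n=1$)} &
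        $6$ & $5$
    \end{tabular}
  \end{center}
  The symmetries of $\E^\phi$ are spanned by $\partial_\phi$ and the lifts of
  the elements of~$\g$ with $\tau''=0$.
\end{theorem}

We first derive the determining equations. Since $K_s\neq0$, \eqref{eq:pp} gives
$\xi_\phi=\hat p_u=0$. Thus $\hat p=\pi p+\pi_0$ and $\hat v=\sigma v+A\xi_m$,
where
\[
  \pi=\xi_x-\epsilon\xi A'/A-2\tau'+\eta',\qquad \sigma=\xi_x+\xi A'/A-\eta'.
\]
From $s=(p+av^{-2})(v-b)^\gamma$ we find
\[
  \frac{\hat s}s=\pi+\gamma\,\frac{\sigma v+A\xi_m}{v-b}
  +\frac{(v-b)^\gamma}s\Bigl(\pi_0-\frac{a(\pi+2\sigma)}{v^2}
  -\frac{2aA\xi_m}{v^3}\Bigr).
\]
This must depend only on $m$ and~$s$. The terms free of $s$ give
$A\xi_m=-b\sigma$. The bracket must be a multiple of $(v-b)^{-\gamma}$, and by
our convention on the case $b=0$, $n=2$ it then vanishes. In particular
$\pi_0=0$. What is left of~\eqref{eq:mom} is
\[
  \xi_{tt}+u(2\xi_{tx}-\tau'')+u^2\xi_{xx}+Bp\,(\pi_m+v\pi_x/A)=0.
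\]
So the symmetries are exactly the fields
\[
  [\tau,\xi,\eta]=\tau\partial_t+\xi\partial_x+\eta\partial_m
  +\bigl(\xi_t+(\xi_x-\tau')u\bigr)\partial_u+\pi p\,\partial_p
  +\sigma(v-b)\partial_v
\]
that satisfy
\begin{gather}
  \xi_{xx}=\xi_{tt}=0,\qquad 2\xi_{tx}=\tau'',\qquad
  \pi_x=\pi_m=\sigma_x=(\pi+\gamma\sigma)_t=0,\label{eq:D1}\\
  A\xi_m=-b\sigma,\qquad a(\pi+2\sigma)=ab\sigma=0.\label{eq:D2}
\end{gather}
For $B=1$, equations~\eqref{eq:phi} become $\hat\phi_t=\hat\phi_x=0$,
$\hat\phi_\phi=\pi+\tau'$ and $\hat\phi_m=-\xi_t$. For the fields found below
they are solvable exactly when $\tau''=0$. This gives the last statement of the
theorem.

By~\eqref{eq:D1}, $\xi=(\frac12\tau'+k(m))x+h(t,m)$ with $\tau'''=h_{tt}=0$, and
$\xi A'/A$ is independent of~$x$. Moreover, $\xi_m=0$ implies $\eta''=0$ and
$b\sigma=0$. There are four cases. In each of them $\tau_1,\xi_1,\eta_1$ denote
constants.

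\subsubsection{$A$ general}\label{ss:gen}
If $A$ is not constant, exponential or a power of $|x-x_0|$, then $\xi=0$. We
obtain
\[
  [\tau_1t,\,0,\,\eta_1m],\qquad \sigma=-\eta_1,\quad \pi=\eta_1-2\tau_1,
\]
subject to
\begin{equation}\label{eq:cons}
  b\sigma=a(\pi+2\sigma)=0.
\end{equation}

\subsubsection{$A=C\exp(qx)$}
Here $\xi_x=0$, so $\tau''=0$. Since $A\xi_m$ is independent of~$x$, we have
$\xi_m=0$. Also $(\pi+\gamma\sigma)_t=(\gamma-\epsilon)q\xi_t$, so $\xi$ is
constant. We obtain
\[
  [\tau_1t,\,\xi_1,\,\eta_1m],\qquad \sigma=q\xi_1-\eta_1,\quad
  \pi=\eta_1-2\tau_1-\epsilon q\xi_1,
\]
subject to~\eqref{eq:cons}.

\subsubsection{$A=C|x-x_0|^q$}\label{ss:pow}
Shift $x$ so that $x_0=0$. Then $h=0$. The solutions with $\tau''=k'=0$ are
\[
  [\tau_1t,\,\xi_1x,\,\eta_1m],\qquad \sigma=(1+q)\xi_1-\eta_1,\quad
  \pi=(1-\epsilon q)\xi_1+\eta_1-2\tau_1,
\]
subject to~\eqref{eq:cons}.

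Since $2(\pi+\gamma\sigma)_t=(\gamma(1+q)-3-\epsilon q)\tau''$, a solution with
$\tau''\neq0$ requires $q=q_*$. As $q_*\neq-1$, we then have
$\pi_t=-\gamma\sigma_t\neq0$, and~\eqref{eq:D2} forces $b=0$ and $a=0$. In this
case the additional generator is $[t^2,\,tx,\,0]$.

By~\eqref{eq:D2}, a solution with $k'\neq0$ requires $q=-1$, $b\neq0$ and $a=0$.
Write $A=C/x$. The remaining conditions are $Ck'=b\eta'$ and
$(1+\epsilon)k'+\eta''=0$. They give one additional generator,
\begin{equation}\label{eq:new}
  \exp(-\omega m)\Bigl(\partial_m+\frac bC(x\partial_x+u\partial_u)
  +\omega(v-b)\partial_v\Bigr),\qquad \omega=\frac{(1+\epsilon)b}C.
\end{equation}

\subsubsection{$A=1$}\label{ss:const}
Now $\xi_m=-b\sigma$ is independent of~$x$, so $k'=0$ and $\eta''=0$. The
solutions with $\tau''=0$ are spanned by $[0,1,0]$, $[0,t,0]$ and
\[
  [\tau_1t,\ \xi_1x-b\sigma m,\ \eta_1m],\qquad \sigma=\xi_1-\eta_1,\quad
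  \pi=\xi_1+\eta_1-2\tau_1,
\]
subject to $ab\sigma=a(\pi+2\sigma)=0$. Since
$2(\pi+\gamma\sigma)_t=(\gamma-3)\tau''$ and $2(\pi+2\sigma)_t=-\tau''$, a
solution with $\tau''\neq0$ exists exactly when $n=1$ and $a=0$. It is
$[t^2,\,t(x-bm),\,0]$.

\medskip
In all four cases $\pi$ and $\sigma$ are independent linear forms in the
constants, and counting parameters gives the table. This completes the proof of
Theorem~\ref{th:sym}.\qed

\section{Examples}\label{sec:ex}

\subsection{The exceptional systems}
We prove the last statement of Theorem~\ref{th:main}. Let $A=B=1$, so that
$w=u$ and $Z=c$.

If $v_{ps}\equiv0$, then $c=c(p)$. The Riemann invariants
$r_\pm=u\pm\int dp/c$ satisfy $L_\pm r_\pm=0$ and
$L_\pm Dr_\pm=\mp(Dc)Dr_\pm$. Regarding $c$ as a function of $r_+-r_-$, we find
\[
  L_0\Bigl(\frac1{c\,Dr_\pm}\Bigr)\pm D\Bigl(\frac1{Dr_\pm}\Bigr)=\frac{2c'}c.
\]
The difference of these two identities is Verosky's law~\cite{Ver84,Ver86}:
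\[
  T=\frac1c\Bigl(\frac1{Dr_+}-\frac1{Dr_-}\Bigr),\qquad
  F=\frac1{Dr_+}+\frac1{Dr_-}.
\]

If $v_{pp}\equiv0$, then $K=K(s)$, and~\eqref{eq:lagr} shows directly that
\[
  T=\tfrac12(p_1^2+Ku_1^2),\qquad F=Kp_1u_1
\]
is a conservation law.

In both cases $T_{u_1u_1}\not\equiv0$, so $G_u$ has acoustic order two. For the
laws in Theorem~\ref{th:main}(i) this order is at most zero, so (i) fails. On
$\E^\phi$ the same argument applies to $G_\phi=DG_u$.

By~\eqref{eq:adj}, $L_0^2G_u=D(KDG_u)$. This is the linearization of
$x_{tt}+p_m=0$ at fixed entropy. Hence varying $x$ by $G_u$ at fixed $t,m,s$ is
a symmetry, and it lifts to $\E^\phi$, where $\phi$ is varied by
$\delta T/\delta v$ up to sign. Its Eulerian component $W=L_0G_u-G_uu_x$ has
acoustic order three, so (ii) fails too.\qed

\subsection{A transformation of solutions}
Let $a=0$, $b\neq0$ and $A=C/x$. The field~\eqref{eq:new} depends essentially on
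the potential~$m$. Its flow, with parameter $\delta$ and
$\Lambda=1+\delta\exp(-\omega m)>0$, is
\begin{gather*}
  \tilde t=t,\qquad \tilde m=m+\omega^{-1}\ln\Lambda,\qquad
  (\tilde x,\tilde u)=\Lambda^{1/(1+\epsilon)}(x,u),\\
  \tilde v-b=\Lambda\,(v-b),\qquad \tilde p=p.
\end{gather*}
Thus every flow of this gas in this nozzle generates a one-parameter family of
flows, in which corresponding particles have the same pressure at all times.

\end{document}
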